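\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\DSBS}{DSBS}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cov}{cov}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Capacity of Non-Interactive Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob observe the two halves of $n$ i.i.d.\ samples of a source $P(x,y)$. Without communicating, they must output $nR$ pairs whose law is close in total variation to i.i.d.\ copies of a target $Q(u,v)$. The best rate $R^*$ is classical when $P$ or $Q$ is a pair of equal bits. We study it when neither has a common part. Let $\rho$ and $\tau$ be the maximal correlations of $P$ and $Q$. We show that $R^*=\Theta(1+\rho^2/\tau)$ whenever $\tau$ is below a constant multiple of $\rho$, with constants depending only on the smallest marginal probability. For doubly symmetric binary sources this holds for all $\tau\le\rho$ with absolute constants, and $R^*=1$ for $\rho^2<\tau\le\rho$. We then show that Wyner's common information theorem is stable under noise in the common bits, precisely for the targets of full support. Finally, we answer a question of Kamath and Anantharam: one sample of $Q$ may be simulable to any accuracy while $R^*=0$, even on binary alphabets.
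\end{abstract}

\section{Introduction}

Two classical theorems give the rate at which separated agents can turn one kind of correlation into another.
\begin{itemize}
\item G\'acs and K\"orner \cite{GK} treated the target $U=V\sim\Ber(1/2)$. The rate is the entropy of the common part of $X$ and $Y$. It falls to zero when a common bit is observed through any amount of symmetric noise.
\item Wyner \cite{Wyner} treated the source $X=Y\sim\Ber(1/2)$. The rate is $1/C(Q)$, where $C(Q)=\min_{U-W-V}I(W;U,V)$ is measured in bits. For the total variation form of this theorem, see \cite{Cuff,YT}.
\end{itemize}

Kamath and Anantharam \cite{KA} placed both results in a single framework and called the optimal rate the \emph{simulation capacity} $R^*$. They recorded that determining $R^*$, and even determining when it is positive, are open problems. They therefore studied the relaxation in which one output pair is required, using maximal correlation \cite{Wit} and hypercontractivity. They left open whether the ability to simulate one sample implies $R^*>0$.

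Later work has concentrated on this relaxation. Its gap version is decidable \cite{GKS,DMN,GKR}, and the number of source samples needed is polynomial in the inverse error and the target alphabet sizes \cite{Wang}. Applied to many copies of $Q$, such bounds do not give a positive rate. Rates have been found in a more rigid cryptographic variant \cite{AMN}. In this paper we return to the capacity itself.

All alphabets are finite, and letters of zero marginal probability are discarded. We write $[n]=\{1,\dots,n\}$, and $x_S=\prod_{j\in S}x_j$ for vectors of signs.

\begin{definition}
In an \emph{$(n,N,\epsilon)$ code} from $P$ to $Q$, Alice and Bob observe $(X^n,Y^n)\sim P^{\otimes n}$. Using independent private randomness, Alice maps $X^n$ to $U^N$ and Bob maps $Y^n$ to $V^N$, so that the law of $(U^N,V^N)$ is within total variation distance $\epsilon$ of $Q^{\otimes N}$. The \emph{simulation capacity} $R^*(P,Q)$ is the supremum of those $R$ for which every $\epsilon>0$ admits such a code with $N\ge Rn$. We call $Q$ \emph{feasible} from $P$ if every $\epsilon>0$ admits such a code with $N=1$.
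\end{definition}

By repeating codes of smaller error, we may always take $n$ large. Two examples illustrate our results.

\subsection{Example 1}
Let $\D_\rho$ be the law of two uniform signs with $\E XY=\rho$. This is the doubly symmetric binary source $\DSBS(\alpha)$ with $\rho=1-2\alpha$. Take $P=\D_\rho$ and $Q=\D_\tau$ with $0<\tau\le\rho<1$. Adding private noise achieves rate $1$. No zero-error code does better, since the matrix $Q^{\otimes N}$ has rank $2^N$ while the matrix of output probabilities has rank at most $2^n$. Wyner's codes do better when $\rho=1$, but they require the agents to agree on a long string, which is impossible when $\rho<1$.

One might therefore expect $R^*=1$ throughout. We show that this is correct for $\tau>\rho^2$, but that $R^*$ grows like $\rho^2/\tau$ as $\tau$ decreases. We also show that for fixed $\tau$, the capacity tends to Wyner's value as $\rho\to1$.

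\subsection{Example 2}
Let $P$ and $Q$ be supported on $(0,0),(0,1),(1,1)$, with respective probabilities
\begin{equation}\label{eq:example}
P=\left(\tfrac13,\tfrac13,\tfrac13\right),\qquad Q=\left(\tfrac37,\tfrac37,\tfrac17\right).
\end{equation}
If both agents evaluate a long truncation of $x_1\wedge(x_2\vee(x_3\wedge(x_4\vee\cdots)))$, their outputs have a law arbitrarily close to $Q$. We show that nevertheless $R^*(P,Q)=0$.

Section~\ref{sec:tools} develops four tools. Section~\ref{sec:main} determines the order of $R^*$, its low-noise limit, and its exact value on a family of pairs that includes \eqref{eq:example}. Section~\ref{sec:k} treats more than two agents. Technical lemmas are proved in the Appendix. We do not obtain an exact formula for $R^*$, or a criterion for $R^*>0$, that covers all pairs $(P,Q)$.

\section{Main Tools: Spectra, Cosets and Deconvolution}\label{sec:tools}

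\subsection{Singular values}
Consider the operator $f\mapsto\E[f(X)|Y]$ on functions of mean zero. Its largest singular value is the maximal correlation $\rho_m(P)$. Let $d_P(t)$ be the number of its singular values that are at least $t$. Data processing for these singular values goes back to \cite{Wit,KU}. We need bounds that tolerate a total variation error on the whole block.

\begin{lemma}\label{lem:converse}
Let $\rho=\rho_m(P)$ and $\tau=\rho_m(Q)>0$.
\begin{itemize}
\item[(a)] If $\rho^2<t\le\tau$, then $R^*(P,Q)\le d_P(t)/d_Q(t)$.
\item[(b)] If $\phi(U),\psi(V)$ have mean $0$, variance $1$ and correlation $\tau$, then
\[
R^*(P,Q)\le|\mathcal X|-1+2\|\phi\|_\infty\|\psi\|_\infty\sqrt{\ln|\mathcal X|\,\ln|\mathcal Y|}\;\frac{\rho^2}{\tau}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take an $(n,N,\epsilon)$ code. Each agent can apply a maximal coupling to its own output. So we may assume that $U^N\sim Q_U^{\otimes N}$ and $V^N\sim Q_V^{\otimes N}$ exactly, with joint error at most $3\epsilon$.

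(a) Let $d=d_Q(t)$, and let $(\phi_j,\psi_j)_{j\le d}$ be the corresponding pairs of singular functions of $Q$. The vectors $\Phi=(\phi_j(U_i))_{i,j}$ and $\Psi=(\psi_j(V_i))_{i,j}$ in $\mathbb R^{dN}$ each have mean zero and identity covariance. For $\xi\in\mathbb R^{dN}$ put $f_\xi=\E[\xi\cdot\Phi\,|X^n]$ and $g_\xi=\E[\xi\cdot\Psi\,|Y^n]$.

Let $\xi$ range over an orthonormal basis of an $r$-dimensional subspace, with projection $\Pi$. Under $Q^{\otimes N}$, the mean of $\Pi\Phi\cdot\Psi$ is at least $tr$. Also $|\Pi\Phi\cdot\Psi|\le KN$ pointwise, where $K$ depends only on $Q$. Hence
\begin{equation}\label{eq:trace}
\sum_\xi\E[f_\xi g_\xi]=\E[\Pi\Phi\cdot\Psi]\ge tr-6K\epsilon N.
\end{equation}
The mean-zero functions of $X^n$ have a singular basis consisting of products of one-letter singular functions. A product with at least two factors has singular value at most $\rho^2$. Choose the subspace on which $f_\xi$ is orthogonal to the $nd_P(t)$ basis functions with singular value at least $t$. Then $r\ge dN-nd_P(t)$, and $\E[f_\xi g_\xi]\le t'$ for some $t'<t$ depending only on $P$ and $t$. Thus $(t-t')(dN-nd_P(t))\le6K\epsilon N$. Let $\epsilon\to0$.

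(b) Use only the pair $(\phi,\psi)$, so that \eqref{eq:trace} holds with $t=\tau$. Choose the subspace on which $f_\xi$ is orthogonal to all basis functions with one factor. Now $r\ge N-n(|\mathcal X|-1)$ and $\E[f_\xi g_\xi]\le\rho^2\|f_\xi\|_2\|g_\xi\|_2$. By Pinsker's inequality (in nats) and independence of the $U_i$,
\[
\sum_\xi\|f_\xi\|_2^2\le\sum_i\E\big(\E[\phi(U_i)|X^n]\big)^2\le2\|\phi\|_\infty^2\sum_iI(U_i;X^n)\le2\|\phi\|_\infty^2\,n\ln|\mathcal X|.
\]
The analogous bound holds for Bob. Apply Cauchy--Schwarz in \eqref{eq:trace} and let $\epsilon\to0$.
\end{proof}

\subsection{Reduction to symmetric binary sources}
\begin{lemma}\label{lem:reduce}
\begin{itemize}
\item[(a)] If all marginal probabilities of $P$ are at least $m$, one sample of $P$ generates $\D_{m\rho_m(P)}$ exactly.
\item[(b)] Suppose all marginal probabilities of $Q$ are at least $m$, and let $\Delta=Q-Q_U\otimes Q_V$. If $t\in(0,1]$ and $t\ge8\|\Delta\|_1/m^2$, then $|\mathcal U|$ samples of $\D_t$ generate $Q$ exactly, through channels with strictly positive entries.
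\end{itemize}
\end{lemma}

\begin{proof}
(a) Unit-variance functions $f,g$ attaining $\rho_m(P)$ are bounded by $m^{-1/2}$. The agents output signs with means $\sqrt m f(X)$ and $\sqrt m g(Y)$.

(b) Index the samples by $j\in\mathcal U$, and let $\bar x$ be the average of the $x_j$. Alice outputs $u$ with probability $Q_U(u)+\frac m4(x_u-\bar x)$. Bob outputs $v$ with probability $Q_V(v)+\frac4{mt}\sum_jy_j\Delta(j,v)$. Both are at least $m/2$. The rows and columns of $\Delta$ sum to zero, so both are distributions and the joint law is $Q_U\otimes Q_V+\Delta$.
\end{proof}

\subsection{Soft covering by cosets}
Let a channel have input $W\in\{\pm1\}^M$ and output $O$, and let $\nu$ be the law of $O$ for uniform $W$. For a subgroup $\mathcal C$ of $\{\pm1\}^M$, let $\nu_{\sigma\mathcal C}$ be the law of $O$ when $W$ is uniform on the coset $\sigma\mathcal C$. Let $\mathcal C^\perp$ consist of the sets $H\subseteq[M]$ with $w_H=1$ for all $w\in\mathcal C$. The following facts are standard.

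\begin{lemma}\label{lem:coset}
For uniform $\sigma$, the quantity $\E_\sigma\TV(\nu_{\sigma\mathcal C},\nu)$ does not increase when $\mathcal C$ is enlarged. Its square is at most
\[
\sum_{\emptyset\ne H\in\mathcal C^\perp}\E\big(\E[W_H|O]\big)^2,
\]
where the expectations are for uniform $W$.
\end{lemma}

\begin{proof}
A coset of a larger group is a union of cosets of $\mathcal C$, so the first claim follows from convexity. The density of $\nu_{\sigma\mathcal C}$ with respect to $\nu$ is $\sum_{H\in\mathcal C^\perp}\sigma_H\E[W_H|O]$. Parseval's identity in $\sigma$ and Cauchy--Schwarz give the second claim.
\end{proof}

\subsection{Deconvolution}
The inverse of a noisy channel has negative entries. The next lemma shows that its tensor powers still preserve positivity of functions with bounded local interactions. The induction is of the kind used for the local lemma and for lattice gases \cite{SS}. Write $x^a$ for $x$ with coordinate $a$ flipped.

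\begin{lemma}\label{lem:deconv}
Let $F:\{\pm1\}^n\to(0,\infty)$ and $B,D\ge1$. Suppose that for each $a$ the ratio $F(x^a)/F(x)$ is at most $B$, and depends only on $x_a$ and on a set $\mathcal N(a)$ of at most $D$ other coordinates. Let $S$ be a real $2\times2$ matrix with row sums $1$ and off-diagonal entries at most $1/(8BD)$ in absolute value. Then $S^{\otimes n}F>0$.
\end{lemma}

\begin{proof}
Let $F_\Lambda$ be obtained by applying $S$ in the coordinates of $\Lambda\subseteq[n]$. We show by induction on $|\Lambda|$ that $F_\Lambda>0$ and that $F_\Lambda(x^a)\le2BF_\Lambda(x)$ for $a\notin\Lambda$. This is clear for $\Lambda=\emptyset$. For $\Lambda'\subsetneq\Lambda$ and $c\in\Lambda\setminus\Lambda'$,
\[
\frac{F_{\Lambda'\cup\{c\}}(x)}{F_{\Lambda'}(x)}=1+S(x_c,-x_c)\left(\frac{F_{\Lambda'}(x^c)}{F_{\Lambda'}(x)}-1\right)\in\left[1-\frac1{4D},\,1+\frac1{4D}\right].
\]
So $F_\Lambda>0$. Given $a\notin\Lambda$, take $\Lambda'=\Lambda\setminus\mathcal N(a)$. Then $F_{\Lambda'}(x^a)/F_{\Lambda'}(x)=F(x^a)/F(x)\le B$. Restoring the at most $D$ missing coordinates multiplies this ratio by at most $(1-\frac1{4D})^{-2D}\le2$.
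\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Maximal correlation determines the order of the capacity}

\begin{theorem}\label{thm:dsbs}
For all $0<\tau\le\rho\le1$,
\[
\max\left\{1,\;2^{-16}\frac{\rho^2}{\tau}\right\}\le R^*(\D_\rho,\D_\tau)\le1+2\ln2\cdot\frac{\rho^2}{\tau}.
\]
If $\rho^2<\tau\le\rho$, then $R^*(\D_\rho,\D_\tau)=1$.
\end{theorem}

\begin{theorem}\label{thm:general}
Suppose all marginal probabilities of $P$ and $Q$ are at least $m$. Let $\rho=\rho_m(P)$ and $\tau=\rho_m(Q)$. If $0<\tau\le m^4\rho/8$, then
\[
2^{-20}m^6\left(1+\frac{\rho^2}{\tau}\right)\le R^*(P,Q)\le\frac2{m^2}\left(1+\frac{\rho^2}{\tau}\right).
\]
\end{theorem}

\begin{remark}
The capacity is zero when $\tau>\rho$ \cite{Wit,KA}. Perfect common bits are the case $\rho=1$. So, as a resource for weakly correlated targets, one sample of any source is worth on the order of $\rho^2$ perfect common bits. The numerical constants are not optimized.
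\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:dsbs}]
Rate $1$ is achieved by adding noise, and both upper bounds follow from Lemma~\ref{lem:converse}. It remains to achieve $2^{-16}\rho^2/\tau$ when this exceeds $1$. Put $\delta=1/64$. We prove the following claim.

\emph{If $\rho\le1/4$, $s\in[1/2,1)$ and $w:=2(4\tau/\rho^2)^s\le\delta/2$, then the rate $\delta/(8w)$ is achievable.}

The theorem follows by first degrading $\rho$ to $\rho/4$ and then letting $s\uparrow1$.

The idea is to bias each output slightly toward a product of two source bits, since there are many more products than bits. Outputs that share a source bit then become dependent, because they share its noise. We cancel this dependence with further, weaker biases, and show that the process converges. Let $n$ be large and $N=\lfloor\delta n/(8w)\rfloor$. The noise variables $Z_a=X_aY_a$ are i.i.d.\ with mean $\rho$ and independent of $X^n$.

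\emph{Step 1: the protocol.}
To each $i\in[N]$ we attach a finite set $\mathcal H_i$ of \emph{links}. A link $h\in\mathcal H_i$ has two distinct endpoints $a,b\in[n]$, a set $S_h\subseteq[i-1]$, a real coefficient $t_h$ and a sign $\sigma_h$. Its \emph{weight} is $|t_h|^s$. The links form a multigraph on $[n]$. The \emph{load} of a vertex is the total weight of the links at it. We shall ensure that
\begin{equation}\label{eq:admissible}
\text{each $\mathcal H_i$ has total weight at most $\delta$, and each vertex has load at most $\delta$.}
\end{equation}
Put $W_h=\sigma_hX_aX_b$ and $Z_h=Z_aZ_b$. Alice knows $W_h$, and Bob knows $W_hZ_h$. They generate signs $U_i$ and $V_i$ in the order $i=1,\dots,N$, with respective conditional means
\begin{align*}
A_i&=\tfrac12\operatorname{Im}\prod_{h\in\mathcal H_i}\left(1+\sqrt{-1}\,|t_h|^{1/2}\,W_hU_{S_h}\right),\\
B_i&=\tfrac12\operatorname{Im}\prod_{h\in\mathcal H_i}\left(1+\sqrt{-1}\,\sgn(t_h)|t_h|^{1/2}\,W_hZ_hV_{S_h}\right).
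\end{align*}
These are valid means, since their absolute values are at most $\frac12\exp(\delta/2)<1$. Imaginary Riesz products are a familiar way to obtain such bounds, for example in proofs of Grothendieck's inequality \cite{Blei}.

\emph{Step 2: an ideal experiment.}
Suppose for now that the $W_h$ are independent uniform signs, independent of $Z^n$. Write $e_i=u_iv_i$. Given $Z^n$ and the earlier outputs, the pair $(u_i,v_i)$ has probability $(1+e_i\kappa_i)/4$, where
\begin{equation}\label{eq:kappa}
\kappa_i=\frac14\sum_{H\subseteq\mathcal H_i,\ |H|\text{ odd}}\ \prod_{h\in H}t_hZ_he_{S_h}.
\end{equation}
For a function $F$ of $Z^n$ and $e_1,\dots,e_{i-1}$, its posterior mean given the earlier outputs is
\[
\av F=\frac{\E_Z\big[F\prod_{j<i}(1+e_j\kappa_j)\big]}{\E_Z\big[\prod_{j<i}(1+e_j\kappa_j)\big]}.
\]
This is a function of $e_1,\dots,e_{i-1}$, and we suppress $i$ in the notation. Given only the earlier outputs, $(u_i,v_i)$ has probability $(1+e_i\av{\kappa_i})/4$. We therefore want $\av{\kappa_i}\approx\tau$.

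For a function $F$ of finitely many signs, with multilinear coefficients $\widehat F(S)$, put
\[
\|F\|=\sum_S|\widehat F(S)|^s.
\]
This quantity is subadditive and submultiplicative. It satisfies $\|cF\|=|c|^s\|F\|$ and $\sup|F|\le\|F\|^{1/s}$. Write $\cov(F,G)=\av{FG}-\av F\av G$. The following estimates are proved in Appendix~\ref{app:posterior}.

\begin{lemma}\label{lem:posterior}
If $\mathcal H_1,\dots,\mathcal H_{i-1}$ satisfy \eqref{eq:admissible}, then for all $F$ and $a$,
\[
\|\av F\|\le\|F\|,\qquad\sum_{b\in[n]}\|\cov(F,Z_b)\|\le8\|F\|,\qquad\|\av{Z_a}/\rho-1\|\le9\delta.
\]
\end{lemma}

\emph{Step 3: choosing the links.}
Suppose $\mathcal H_1,\dots,\mathcal H_{i-1}$ have been built, each of total weight at most $w$. Start with $\mathcal H_i=\emptyset$ and add links one at a time. Let $r=\tau-\av{\kappa_i}$ be the current residual. We maintain \eqref{eq:admissible} and the invariant
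\begin{equation}\label{eq:invariant}
\sum_{h\in\mathcal H_i}|t_h|^s+2(4/\rho^2)^s\|r\|\le w,
\end{equation}
which initially holds with equality.

Choose $S$ maximizing $|\widehat r(S)|$. The new link $h$ has $S_h=S$ and $t_h=4\widehat r(S)/\rho^2$. By \eqref{eq:kappa}, if its endpoints are $a,b$, the new residual is
\begin{equation}\label{eq:update}
r-\widehat r(S)\,e_S\,\frac{\av{FZ_aZ_b}}{\rho^2},\qquad F=\sum_{H\subseteq\mathcal H_i,\ |H|\text{ even}}\ \prod_{g\in H}t_gZ_ge_{S_g}.
\end{equation}
Here $F$ involves only the links already present, and $\|F-1\|\le\cosh\delta-1\le\delta$.

Call $\prod_g5|t_g|$ the \emph{value} of a set of links. Let $G(a,b)$ be the total value of the paths from $a$ to $b$ in the current multigraph. The bound on loads gives
\[
\sum_{b\ne a}G(a,b)^s\le\sum_{l\ge1}(5\delta)^l<1.
\]
The total load is at most $2Nw\le\delta n/4$, so at least $n/2$ vertices have load at most $\delta/2$. Among these, choose first $a$ and then $b\ne a$ so that
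\begin{equation}\label{eq:choice}
\|\cov(F,Z_a)\|\le\frac{128}n,\qquad\|\cov(FZ_a,Z_b)\|\le\frac{128}n,\qquad G(a,b)\le\left(\frac8n\right)^{1/s}.
\end{equation}
This is possible because each condition excludes at most $n/8$ vertices.

By \eqref{eq:choice}, $\|\av{FZ_aZ_b}-\av F\av{Z_a}\av{Z_b}\|\le256/n$. Lemma~\ref{lem:posterior} then gives, for large $n$,
\[
\left\|\frac{\av{FZ_aZ_b}}{\rho^2}-1\right\|\le(1+\delta)(1+9\delta)^2-1+\frac{256}{n\rho^{2s}}\le\frac12.
\]
So the update \eqref{eq:update} lowers $\|r\|$ by at least $\frac12|\widehat r(S)|^s$, and \eqref{eq:invariant} is preserved. The new link has weight at most $w\le\delta/2$, so \eqref{eq:admissible} is preserved too.

Since $|\widehat r(S)|^s\ge2^{-N}\|r\|$, finitely many steps bring $\sup|r|$ below $N^{-2}$. We then pass to $i+1$. Coupling the outputs one at a time shows that the ideal law of $(U^N,V^N)$ is within $1/N$ of $\D_\tau^{\otimes N}$.

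\emph{Step 4: the actual experiment.}
The protocol is a channel from $W=(W_h)$ to $O=(Z^n,U^N,V^N)$. Its actual input is uniform on a coset $\sigma\mathcal C$, where $\mathcal C^\perp$ consists of the sets of links having even degree at every vertex. We apply Lemma~\ref{lem:coset}.

In the ideal experiment, given $O$, the blocks $(W_h)_{h\in\mathcal H_i}$ are independent. Block $i$ has density $(1+u_iA_i)(1+v_iB_i)/(1+e_i\kappa_i)$ with respect to the uniform law. As a multilinear polynomial in $W$, the numerator has coefficients dominated by those of
\[
\prod_{h\in\mathcal H_i}\left(1+|t_h|^{1/2}W_h\right)^2=\prod_{h\in\mathcal H_i}\left(1+|t_h|+2|t_h|^{1/2}W_h\right).
\]
The denominator is at least $1-2\delta$. Since $4\exp(2\delta)/(1-2\delta)^2<5$, it follows that $(\E[W_H|O])^2$ is at most the value of $H$.

Every member of $\mathcal C^\perp$ is an edge-disjoint union of cycles, where two parallel links count as a cycle. So the sum in Lemma~\ref{lem:coset} is at most $\exp(\Sigma)-1$, where $\Sigma$ is the total value of all cycles. Charge each cycle to the last of its links to be added. By \eqref{eq:choice},
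\[
\Sigma\le\sum_h5|t_h|\left(\frac8n\right)^{1/s}\le5Nw\left(\frac8n\right)^{1/s}=O(n^{1-1/s}).
\]
This tends to zero because $s<1$. Hence, for some choice of the signs $\sigma_h$, the actual and ideal output laws are $o(1)$ apart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Every alphabet has at most $1/m$ letters, and $\|\phi\|_\infty,\|\psi\|_\infty\le m^{-1/2}$. So Lemma~\ref{lem:converse}(b) gives the upper bound.

For the lower bound, $|\Delta(u,v)|\le\tau\sqrt{Q_U(u)Q_V(v)}$ implies $\|\Delta\|_1\le\tau/m$. Put $t=8\tau/m^3\le m\rho$. By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:dsbs},
\[
R^*(P,Q)\ge m\,R^*(\D_{m\rho},\D_t)\ge m\max\{1,\,2^{-19}m^5\rho^2/\tau\}.\qedhere
\]
\end{proof}

\subsection{Wyner's theorem with noisy common bits}

Our second result identifies the capacity exactly in the limit of low noise.

\begin{theorem}\label{thm:wyner}
Let $C(Q)>0$. Then
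\[
\lim_{\alpha\downarrow0}R^*(\DSBS(\alpha),Q)=\begin{cases}1/C(Q)&\text{if $Q(u,v)>0$ for all $u,v$,}\\0&\text{otherwise.}\end{cases}
\]
In the first case, $R^*(P,Q)\to1/C(Q)$ as $P\to\DSBS(0)$ through arbitrary laws of a pair of bits.
\end{theorem}

We need a form of Wyner's theorem in which every common bit affects boundedly many outputs. It is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Let $Q$ have full support, and let $0<R<1/C(Q)$. There are integers $\ell,D_0$ and strictly positive channels $A(u|w),B(v|w)$ with input $w\in\{\pm1\}^\ell$ such that the following holds. For every large $N$ there are $n\le N/R$ and maps $W_1,\dots,W_N:\{\pm1\}^n\to\{\pm1\}^\ell$ for which:
\begin{itemize}
\item each map reads at most $D_0$ coordinates, and each coordinate is read by at most $D_0$ maps;
\item the law $2^{-n}\sum_x\prod_iA(u_i|W_i(x))B(v_i|W_i(x))$ is within $o(1)$ of $Q^{\otimes N}$.
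\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:wyner}]
The second case is the obstruction pointed out in \cite{KA}. For $\DSBS(\alpha)$, reverse hypercontractivity \cite{MORSS} gives $\E f(X^n)g(Y^n)\ge(\E f\cdot\E g)^{1/(2\alpha)}$ for $[0,1]$-valued $f,g$. So a target with a zero entry is not feasible.

Let $Q$ have full support. For any binary source, $X^n$ can be generated to within $2^{-l}$ from $n+l$ fair common bits, and Bob can then generate $Y^n$ privately. Wyner's converse thus gives $R^*(P,Q)\le1/C(Q)$.

Fix $R<1/C(Q)$, and let $P$ be within $\alpha$ of $\DSBS(0)$. Alice can make her bit uniform by changing it with probability at most $\alpha$. The channel $T$ from $X$ to $Y$ then has crossover probabilities at most $4\alpha$. Take the code of Lemma~\ref{lem:local}, and put $F_v(x)=\prod_iB(v_i|W_i(x))$ for $v\in\mathcal V^N$.

Each $F_v$ satisfies the hypothesis of Lemma~\ref{lem:deconv}, with ratio bound $(\min B(\cdot|\cdot))^{-D_0}$ and neighborhoods of size at most $D_0^2$. Neither depends on $N$. So, for $\alpha$ below a threshold depending only on $Q$ and $R$,
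\[
K(v|y):=\big((T^{-1})^{\otimes n}F_v\big)(y)>0.
\]
The rows of $T^{-1}$ sum to $1$, so $\sum_vK(v|y)=1$. Let Bob apply the channel $K$ to $Y^n$. Given $X^n=x$, he outputs $v$ with probability exactly $F_v(x)$. Alice applies $\prod_iA(u_i|W_i(X^n))$. The joint output law is the one in Lemma~\ref{lem:local}.
\end{proof}

\subsection{One sample does not imply a positive rate}

For $0<p<q<1$, let $\M(p,q)$ be the law of $\{0,1\}$-valued variables $X\le Y$ with means $p$ and $q$. For $0<r<1$ and i.i.d.\ $\xi_j\sim\Ber(r)$, define
\[
F_r(\lambda)=\Pr\Big(\sum_{j\ge1}(1-\xi_j)2^{-j}<\lambda\Big).
\]
This is a continuous increasing bijection of $[0,1]$. Let $d(\lambda)$ be the least $d\ge0$ such that $2^d\lambda$ is an integer, with $d(\lambda)=\infty$ if there is none.

\begin{theorem}\label{thm:monotone}
Let $P=\M(p,q)$ and $Q=\M(a,b)$, and define $\lambda$ by $a=F_p(\lambda)$.
\begin{itemize}
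\item[(a)] If $b<F_q(\lambda)$, then $Q$ is not feasible from $P$.
\item[(b)] If $b>F_q(\lambda)$, then $R^*(P,Q)>0$.
\item[(c)] If $b=F_q(\lambda)$, then $Q$ is feasible from $P$ and $R^*(P,Q)=1/d(\lambda)$.
\end{itemize}
\end{theorem}

\begin{remark}
Conditioning on $\xi_1,\xi_2$ gives $F_r(1/3)=r^2/(1-r+r^2)$. This is $1/7$ at $r=1/3$ and $4/7$ at $r=2/3$. Since $d(1/3)=\infty$, the pair \eqref{eq:example} is feasible and has capacity zero. So the question of \cite{KA} has a negative answer.
\end{remark}

Let $\mu_r$ be the product $\Ber(r)$ measure. For an increasing set $A\subseteq\{0,1\}^n$, put $I_j(A)=\mu_p(A|x_j=1)-\mu_p(A|x_j=0)$. The next three lemmas are proved in Appendix~\ref{app:monotone}. The inequality in the first is a known consequence of the Kruskal--Katona theorem; see Ellis, Keller and Lifshitz \cite{EKL}. The second is a removal lemma of the type proved in \cite{FR,Lif}.

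\begin{lemma}\label{lem:KK}
Let $A\subseteq\{0,1\}^n$ be increasing and $0<\lambda<1$. If $\mu_p(A)\ge F_p(\lambda)$, then $\mu_q(A)\ge F_q(\lambda)$. If the latter is an equality, then $d(\lambda)\le n$.
\end{lemma}

\begin{lemma}\label{lem:junta}
For each $\delta>0$ there are $\epsilon>0$ and $l$, independent of $n$, with the following property. If $f,g$ are $[0,1]$-valued and $\E f(X^n)(1-g(Y^n))\le\epsilon$ under $\M(p,q)^{\otimes n}$, then some increasing set $J$, depending on at most $l$ coordinates, satisfies
\[
\E_{\mu_p}[f1_{J^c}]\le\delta,\qquad\E_{\mu_q}[(1-g)1_J]\le\delta.
\]
\end{lemma}

\begin{lemma}\label{lem:influence}
Let $0<\lambda<1$, and let $d\le d(\lambda)$ be a positive integer. There is $\eta>0$, independent of $n$, such that every increasing $A$ with $|\mu_p(A)-F_p(\lambda)|\le\eta$ and $|\mu_q(A)-F_q(\lambda)|\le\eta$ has at least $d$ coordinates with $I_j(A)\ge\eta$.
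\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
For a dyadic $\lambda'\in(0,1)$, the set
\begin{equation}\label{eq:lex}
L_{\lambda'}=\Big\{x:\sum_{j\le d(\lambda')}(1-x_j)2^{-j}<\lambda'\Big\}
\end{equation}
is increasing and has $\mu_r(L_{\lambda'})=F_r(\lambda')$. If both agents output its indicator, they generate $\M(F_p(\lambda'),F_q(\lambda'))$ exactly from $d(\lambda')$ samples. This gives the lower bound in (c), and letting $\lambda'\to\lambda$ gives feasibility. For (b), take $\lambda'>\lambda$ with $F_q(\lambda')<b$. Alice then changes $1$ to $0$, and Bob changes $0$ to $1$, with the probabilities that produce $Q$ exactly.

For the converses, suppose $b\le F_q(\lambda)$ and take a sequence of codes with error tending to zero. All $o(1)$ terms below are uniform in the output indices. Apply Lemma~\ref{lem:junta} to $f=\Pr(U_i=1|X^n)$ and $g=\Pr(V_i=1|Y^n)$. We get increasing sets $J_i$ with
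\[
\Pr(U_i=1,X^n\notin J_i)=o(1),\qquad\Pr(V_i=0,Y^n\in J_i)=o(1).
\]
Thus $\mu_p(J_i)\ge a-o(1)$ and $\mu_q(J_i)\le b+o(1)$. Lemma~\ref{lem:KK} forces $b=F_q(\lambda)$, which proves (a). It also forces $\mu_p(J_i)\to a$ and $\mu_q(J_i)\to b$. Consequently $U_i=1_{J_i}(X^n)$ with probability $1-o(1)$, and
\begin{equation}\label{eq:uncorrelated}
\mu_p(J_i\cap J_{i'})-\mu_p(J_i)\mu_p(J_{i'})=o(1)\qquad(i\ne i').
\end{equation}
Increasing events are positively correlated under a product measure \cite{Harris}. Applying this conditionally on $x_j$ shows that the left side of \eqref{eq:uncorrelated} is at least $p(1-p)I_j(J_i)I_j(J_{i'})$, for every $j$.

Fix a positive integer $d\le d(\lambda)$ and the $\eta$ of Lemma~\ref{lem:influence}. Far enough along the sequence, the $N$ sets $\{j:I_j(J_i)\ge\eta\}$ are therefore disjoint, and each has at least $d$ elements. So $Nd\le n$, which gives $R^*\le1/d$.
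\end{proof}

\section{Simulation with $k\ge3$ Agents}\label{sec:k}

Let agent $j\in[k]$ observe i.i.d.\ copies of $\Theta\oplus N_j$, where $\Theta\sim\Ber(1/2)$ and $N_1,\dots,N_k\sim\Ber(\alpha)$ are independent. Codes and rates are defined as before. For a target $Q(u_1,\dots,u_k)$, let $C_k(Q)$ be the minimum of $I(W;U_1,\dots,U_k)$ over all $W$ that make the $U_j$ conditionally independent. This is the $k$-variable Wyner common information \cite{XLC}.

\begin{theorem}
If $Q$ has full support, every rate $R<1/C_k(Q)$ is achievable for all sufficiently small $\alpha>0$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:local} uses $k=2$ only to write a law near the uniform one as a mixture of strictly positive product laws with dyadic weights. For general $k$, write its density as $1+\sum_{l=1}^Lc_l\prod_{j\in S_l}\phi_{l,j}(u_j)$. Here the $S_l$ are non-empty, the $\phi_{l,j}$ have mean zero and are bounded by $1$, the $c_l$ are small, and we pad with zero terms to make $L$ a power of two.

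Choose $l$ uniformly, and choose signs $(\varsigma_j)_{j\in S_l}$ uniformly subject to their product being the sign of $c_l$ (taken as $1$ if $c_l=0$). Give $u_j$ the density $1+\varsigma_j(L|c_l|)^{1/|S_l|}\phi_{l,j}$ for $j\in S_l$, and the density $1$ otherwise. This is the required mixture.

Lemma~\ref{lem:local} thus holds with $k$ strictly positive channels. Each agent inverts its own noise as Bob did in Theorem~\ref{thm:wyner}. The observations are independent given $\Theta^n$, so the outputs have the same law as if every agent had seen $\Theta^n$.
\end{proof}

\appendix
\subsection{Posterior estimates: Proof of Lemma~\ref{lem:posterior}}\label{app:posterior}

We use correlation equations of Kirkwood--Salsburg type, as for spin systems at high temperature. Call a function \emph{even} or \emph{odd} according to its behavior when all the $Z_a$ are negated. Note that $\|(1-G)^{-1}\|\le(1-\|G\|)^{-1}$ when $\|G\|<1$, and that $\rho^s\le1/2$.

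Fix $a$. For $j<i$, write $\kappa_j=\kappa_j^0+Z_a\kappa_j^1$ with $\kappa_j^0,\kappa_j^1$ free of $Z_a$. Since $\kappa_j$ is even, $\kappa_j^0$ is even and $\kappa_j^1$ is odd. By \eqref{eq:admissible} and \eqref{eq:kappa}, $\|\kappa_j^0\|\le2\delta$. Also $\|\kappa_j^1\|$ is at most $\exp(\delta)$ times the weight of the links of $\mathcal H_j$ at $a$. So the odd functions $y_j=e_j\kappa_j^1/(1+e_j\kappa_j^0)$ satisfy $\sum_j\|y_j\|\le2\delta$. Put
\[
\theta=\frac{\prod_j(1+y_j)-\prod_j(1-y_j)}{\prod_j(1+y_j)+\prod_j(1-y_j)},\qquad\omega=\frac{(1-\rho^2)\theta}{1-\rho^2\theta^2}.
\]
Both are odd. We have $\|\theta\|\le\sinh(2\delta)/(2-\cosh(2\delta))\le3\delta$, and hence $\|\omega\|\le4\delta$ and $\|\theta\omega\|\le\delta$. By Bayes' rule, the posterior mean of $Z_a$ given all the other noise variables is
\[
g_a=\frac{\rho+\theta}{1+\rho\theta}=\rho(1-\theta\omega)+\omega,\qquad\|g_a\|\le\tfrac12(1+\delta)+4\delta\le\tfrac34.
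\]
Therefore
\begin{equation}\label{eq:KS}
\av{Z_aG}=\av{g_aG}\quad\text{whenever $G$ is free of $Z_a$.}
\end{equation}
We apply this three times, using that $\av\cdot$ is linear over functions of $e$. All maxima below are over finite sets, and hence finite.

First let $M_1=\max_T\|\av{Z_T}\|$, so that $\|\av F\|\le M_1\|F\|$. For $a\in T$, \eqref{eq:KS} gives $\av{Z_T}=\av{g_aZ_{T\setminus a}}$. Thus $M_1\le\max\{1,\frac34M_1\}$, and $M_1=1$.

Next let $M_2=\max_T\sum_b\|\cov(Z_T,Z_b)\|$, so that $\sum_b\|\cov(F,Z_b)\|\le M_2\|F\|$. The empty set contributes zero. For $a\in T$ and $b\ne a$, \eqref{eq:KS} gives $\cov(Z_T,Z_b)=\cov(g_aZ_{T\setminus a},Z_b)$. The term $b=a$ is at most $2$. Thus $M_2\le2+\frac34M_2$, and $M_2\le8$.

Finally let $M_3=\max_{|T|\text{ odd}}\|\av{Z_T}\|$. For $|T|$ odd and $a\in T$, the function $\omega Z_{T\setminus a}$ is odd. So $M_3\le\rho^s(1+\delta)+4\delta M_3$, which gives $M_3\le2\rho^s$. Then
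\[
\|\av{Z_a}-\rho\|=\|\av\omega-\rho\av{\theta\omega}\|\le4\delta M_3+\delta\rho^s\le9\delta\rho^s.
\]
Dividing by $\rho^s$ completes the proof.\qed

\subsection{Wyner codes of bounded degree: Proof of Lemma~\ref{lem:local}}\label{app:local}

\emph{The auxiliary variable.}
Let $Q=\sum_w\pi_wA_w\otimes B_w$ be a finite mixture attaining $C(Q)$, and let $\mathsf U$ be the uniform law on $\mathcal U\times\mathcal V$. Take a small $\gamma>0$, and a dyadic $\beta>0$ with $\gamma Q\ge\beta\mathsf U$. Write
\[
Q=(1-\gamma)\sum_w\pi_wA_w\otimes B_w+(\gamma Q-\beta\mathsf U)+\beta\mathsf U,
\]
and regard the middle term as a combination of point masses. In the first two terms, perturb the weights to dyadic numbers with the same sum, and perturb the factors to be strictly positive. Compensate by replacing $\mathsf U$ in the last term with a nearby law. By Lemma~\ref{lem:reduce}(b) with $t=1$, that law is a uniform mixture of $2^{|\mathcal U|}$ strictly positive products.

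All weights are now dyadic, so the mixture can be indexed by a uniform $W\in\{\pm1\}^\ell$. Up to an arbitrarily small error, $H(U,V|W)\ge(1-\gamma)(H(U,V)-C(Q))$. So we may arrange that $I:=I(W;U,V)<1/R$. Fix $I<I'<r<1/R$.

\emph{A random sparse code.}
We use a second moment argument of the kind used for low-density generator matrix codes in \cite{MW}. Let $n_0=\lceil rN\rceil$, and let $d\ge3$ be a constant to be chosen. Each of the $\ell N$ signs in $W(x)=(W_1(x),\dots,W_N(x))$ has the form $\sigma x_{a_1}\cdots x_{a_d}$. The signs $\sigma$ and the indices $a_j\in[n_0]$ are all independent and uniform.

For $o=(u,v)$ put $L(w,o)=A(u|w)B(v|w)/Q(o)$. Let $L_N$ be the $N$-fold product of $L$, and let $\widetilde L=L_N1\{L_N\le2^{NI'}\}$. The output density with respect to $Q^{\otimes N}$ is $f(o^N)=\E_xL_N(W(x),o^N)$. Define $\widetilde f\le f$ in the same way from $\widetilde L$. Below, expectations are over the code and over $o^N\sim Q^{\otimes N}$. The law of large numbers gives $\E(f-\widetilde f)\to0$.

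Expand $\E\widetilde f^2$ as an average over pairs $x,x'$, and put $\theta=n_0^{-1}\sum_ax_ax'_a$. The corresponding signs of $W(x)$ and $W(x')$ form independent pairs with uniform marginals and correlation $\theta^d$. The multilinear coefficients of $L(\cdot,o)$ are at most $1$ in absolute value, and the constant coefficient is $1$. Bounding each term both with and without the truncation gives
\[
\E\widetilde f^2\le\E_\theta\min\left\{2^{NI'},\ \exp(2^\ell N|\theta|^d)\right\}.
\]
Since $r>I'$, there is $\theta_0<1$ with $\Pr(|\theta|>\theta_0)=o(2^{-NI'})$. Choose $d$ so that $2^\ell\theta_0^{d-2}\le r/8$. On $|\theta|\le\theta_0$, the exponential is at most $\exp(n_0\theta^2/8)$, whose second moment is at most $\sqrt2$. The exponential also tends to $1$ in probability, because $d\ge3$. By uniform integrability, $\E\widetilde f^2\le1+o(1)$. Together with $\E\widetilde f\to1$, this gives $\E|f-1|\to0$. Fix the indices so that the error, averaged over the signs, tends to zero.

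\emph{Bounding the degrees.}
Replace each variable that occurs $c$ times by $\lceil c/D_0\rceil$ separate variables, each occurring at most $D_0$ times. This can only enlarge the group of codewords. By Lemma~\ref{lem:coset}, some choice of signs still has vanishing error. The number of variables is at most $n_0+d\ell N/D_0$. For a large constant $D_0\ge d\ell$, this is at most $N/R$.\qed

\subsection{Increasing sets: Proofs of Lemmas~\ref{lem:KK}--\ref{lem:influence}}\label{app:monotone}

\begin{proof}[Proof of Lemma~\ref{lem:KK}]
We use the Kruskal--Katona theorem \cite{Kruskal,Katona} in the following form. Order $\{0,1\}^M$ lexicographically, with $1$ before $0$, and let $l\le l'$. Among sets of a given number of points of weight $l$, the initial segment has the fewest points of weight $l'$ above it.

Put $\Lambda(r)=F_r^{-1}(\mu_r(A))$. Let $r<r'$, and let $\lambda'\in(0,\Lambda(r))$ be dyadic. Regard $A$ and the set $L_{\lambda'}$ of \eqref{eq:lex} as subsets of $\{0,1\}^M$. As $M\to\infty$, their densities in the layer of weight $l=\lfloor rM\rfloor$ tend to $\mu_r(A)>F_r(\lambda')$ and to $F_r(\lambda')$. In this layer $L_{\lambda'}$ is an initial segment. Once $l\ge d(\lambda')$, every point of $L_{\lambda'}$ of larger weight lies above this segment. Hence $A$ has at least as many points of weight $\lfloor r'M\rfloor$ as $L_{\lambda'}$ has. It follows that $\mu_{r'}(A)\ge F_{r'}(\lambda')$. So $\Lambda$ is non-decreasing, which proves the inequality.

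In the case of equality, $\Lambda\equiv\lambda$ on $[p,q]$, that is, $\mu_r(A)=F_r(\lambda)$ on this interval. The left side is a polynomial in $r$. In terms of the binary digits of $\lambda$, the right side is
\[
\sum_{j:\lambda_j=1}r\prod_{i<j}r^{1-\lambda_i}(1-r)^{\lambda_i},
\]
which is analytic on the complex domain $\{|r|<1,\ |1-r|<1\}$. The identity therefore extends to $r=1/2$, where it reads $|A|/2^n=\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:junta}]
The source is indecomposable, so $\rho=\rho_m(P)<1$. The \emph{influence} of coordinate $j$ on a function is its expected conditional variance given the other coordinates. We use the following consequence of \cite[Thm.~1.14]{Mossel}. There are $\eta,c>0$, depending only on $P$ and $\delta$, such that $\E\phi(X^n)\psi(Y^n)\ge c$ whenever $\phi,\psi$ are $[0,1]$-valued, have means at least $\delta/2$, and have all influences at most $\eta$.

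Let $T_\gamma$ be the operator that resamples each coordinate from its marginal with probability $1-\gamma$. Applying it to both $\phi$ and $\psi$ changes $\E\phi\psi$ by at most $\max_j\rho^j(1-\gamma^{2j})$. Fix $\gamma<1$ making this at most $c/2$. Call $\phi$ \emph{regular} if all influences of $T_\gamma\phi$ are at most $\eta$.

Put $h=1-g$. For $K\subseteq[n]$ and $z\in\{0,1\}^K$, let $f_z,h_z$ be the restrictions obtained by setting the coordinates in $K$ to $z$. Use $\mu_p$ for $f$ and $\mu_q$ for $h$. The potential
\[
\E_z\|T_\gamma f_z\|_2^2+\E_z\|T_\gamma h_z\|_2^2
\]
is at most $2$. Restricting coordinate $j$ of a function $\phi$ raises $\|T_\gamma\phi\|_2^2$, on average, by $\gamma^{-2}-1$ times the influence of $j$ on $T_\gamma\phi$.

Start with $K=\emptyset$. If $f_z$ or $h_z$ is irregular with probability more than $\delta/2$, add to $K$ one offending coordinate for each irregular restriction. This adds at most $2^{|K|+1}$ coordinates and raises the potential by at least $(\gamma^{-2}-1)\eta\delta/2$. So the process stops with $|K|\le l$, for some $l$ depending only on $P$ and $\delta$.

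Let $J$ be the increasing set generated by those $z$ for which $f_z$ is regular and has mean at least $\delta/2$. Then $\E_{\mu_p}[f1_{J^c}]\le\delta$. Take $\epsilon<\frac c2\min\{p,q-p,1-q\}^l$. Suppose some $z'\in J$ has $h_{z'}$ regular with mean at least $\delta/2$, and pick a generator $z\le z'$. The event that Alice sees $z$ and Bob sees $z'$ on $K$ then contributes more than $\epsilon$ to $\E f(X^n)h(Y^n)$, a contradiction. Hence $\E_{\mu_q}[h1_J]\le\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
We first record a sharp threshold property. If increasing sets $A_l$ satisfy $\max_jI_j(A_l)\to0$ and $\mu_p(A_l)\to\varphi>0$, then $\mu_q(A_l)\to1$.

To see this, fix $\delta$ and apply Lemma~\ref{lem:junta} with $f=g=1_{A_l}$ to get sets $J_l$. Conditioning on boundedly many other coordinates increases each $I_j$ by at most a bounded factor. So such conditioning changes $\mu_p(A_l)$ by $o(1)$. It follows that $\delta\ge\mu_p(A_l\setminus J_l)=\varphi\mu_p(J_l^c)+o(1)$. Since $\mu_q(J_l^c)\le\mu_p(J_l^c)$, we get $\mu_q(A_l^c)\le\delta+\delta/\varphi+o(1)$. Now let $\delta\to0$.

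Suppose the lemma fails, and let $A_l$ be a counterexample for $\eta=1/l$. After adding dummy coordinates and relabeling, $I_j(A_l)<1/l$ for all $j\ge d$. For $z\in\{0,1\}^{d-1}$, let $A_l^z$ be the section of $A_l$ whose first $d-1$ coordinates equal $z$. Then $\max_jI_j(A_l^z)\to0$. Pass to a subsequence along which every $\mu_p(A_l^z)$ has a limit $\varphi(z)$.

The set $B=\{z:\varphi(z)>0\}$ is increasing, and $\mu_p(B)\ge\E_{\mu_p}\varphi=F_p(\lambda)$. The sharp threshold property gives $\mu_q(A_l^z)\to1$ for $z\in B$, so $\mu_q(B)\le\lim\mu_q(A_l)=F_q(\lambda)$. Lemma~\ref{lem:KK} now yields $d(\lambda)\le d-1$, a contradiction.
\end{proof}

\end{document}
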